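\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{{\mathcal E}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\FC}{{\mathcal{FC}}^{\infty}_b}
\newcommand{\Ho}{{\rm H}_0}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\edir}{e^{\lambda}_{Dir,2,{\mathcal D}_l}}

\begin{document}
\title{Spectral gaps on loop spaces\\ via the semi-classical bridge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
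We give a short proof of Aida's theorem on the existence and the asymptotic
behavior of the spectral gap on loop spaces over a class of manifolds
containing the hyperbolic spaces, and of its version for Dirichlet
eigenvalues. The proof needs no derivative estimates of heat kernels, no rough
paths and no large deviation principle. It also applies without rotational
symmetry.
\end{abstract}

\section{Introduction}

Consider a probability measure proportional to $e^{-\la E(x)}dx$ on a finite
dimensional Riemannian manifold, together with the Dirichlet form given by the
gradient. Suppose that the only critical point of $E$ is a non-degenerate
minimum and that $E$ behaves well at infinity. For large $\la$ the measure is
then nearly Gaussian, and the spectral gap $e_2^\la$ satisfies
\begin{equation}\label{limit}
\lim_{\la\to\infty}\frac{e_2^\la}{\la}=\sigma_1,
\end{equation}
where $\sigma_1$ is the bottom of the spectrum of the Hessian of $E$ at the
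minimum.

The law of a Brownian motion with variance $1/\la$ on a manifold $M$, pinned
at $x_0$ and $y_0$, is formally a measure of this type, with $E$ the energy of
a path. If $y_0$ is a pole, then $E$ has a single critical point, the geodesic
from $x_0$ to $y_0$, and one expects (\ref{limit}) again.

For paths with a free end point, Fang \cite{fang} obtained a spectral gap from
the Clark--Ocone--Haussmann (COH) formula, and Capitaine, Hsu and Ledoux
\cite{chl} obtained a log-Sobolev inequality in the same way. For pinned paths
the gap can fail to exist, as Eberle \cite{eberle} showed. Gong and Ma
\cite{gong-ma} and Aida \cite{aida-coh} developed the COH formula in the
pinned case. Starting from the weighted log-Sobolev inequality of
\cite{aida-coh}, Chen, Li and Wu \cite{clw} proved that the gap exists over
hyperbolic spaces. Aida \cite{aida} extended this to a class of rotationally
symmetric manifolds and proved (\ref{limit}) for them. He also proved the
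analogue of (\ref{limit}) for the second Dirichlet eigenvalue on the set of
paths staying in a ball. Dirichlet eigenvalues on pinned path groups are
studied in the recent paper \cite{aida-group}, which, like \cite{aida}, relies
on rough paths.

Our purpose is to give a simpler proof of these two theorems of \cite{aida}.
The argument there starts from short time estimates of $\nabla^2\log p$, where
$p$ is the heat kernel \cite{ms,gong-ma,aida-precise}. The operator in the COH
formula is then controlled near the geodesic by the continuity theorem for
rough paths. This calls for quasi-sure analysis, cut-off functions in a rough
path norm and large deviations for the Brownian rough path. We keep the COH
formula, the log-Sobolev inequality and the Jacobi fields from that argument,
and make three changes.

First, we replace the pinned Brownian motion by the semi-classical bridge of
Elworthy and Truman \cite{et}. The density between the two laws is
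$e^{O(1/\la)}$, uniformly on the path space. By the perturbation argument of
Holley and Stroock \cite{hs}, the two problems are equivalent. The new process
has an explicit drift, so the heat kernel is never differentiated. The
Elworthy--Truman formula was used in \cite{aida-precise} to estimate
derivatives of $p$. Li \cite{li} proved an integration by parts formula for
the semi-classical bridge and conjectured a Poincar\'e inequality for it on a
class of Cartan--Hadamard manifolds. We obtain this inequality under
Assumption~\ref{pole} below.

Second, we estimate the operator in the COH formula only in mean square and
only on adapted processes. One application of It\^o's formula then suffices,
and localization in the uniform topology is enough. The quadratic form to
which we apply the formula comes from the classical completion of the square
in the second variation. Its use to bound an operator norm is borrowed from
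control theory, where it is known as a dissipation inequality \cite{willems}
or a bounded real lemma \cite{hp}.

Third, as in \cite{aida}, we use the log-Sobolev inequality to discard paths
far from the geodesic, but we apply it just once, to the function divided by
the weight. The resulting estimate serves both for the existence of the gap
and for its asymptotics.

Section~2 explains the method in the flat case, and Section~3 states the
results. Section~4 treats the semi-classical bridge and its COH formula.
Section~5 contains the estimate near the geodesic. In Sections~6 and~7 we
prove the existence and the asymptotics of the gap for manifolds with a pole.
Aida's two theorems are deduced in Section~8. No result of \cite{aida} is used
in the proofs.

\section{The flat case and some remarks}

Let $M=\RR^n$ and $y_0=0$. The pinned Brownian motion solves
$d\gamma_t=\la^{-1/2}dB_t-\gamma_t\,dt/(1-t)$. Adding $a_t\,dt$ to the noise
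moves the path by $h=Ta$, where $h'=a-h/(1-t)$ and $h_0=0$. Let $D_0F$ be the
gradient of a functional $F$ for the norm $\|h'\|_{L^2}$. The COH formula says
that $F-\EE F=\la^{-1/2}\int_0^1(a,dB)$ for an adapted $a$ with
\[
\la\Var(F)=\EE\|a\|_{L^2}^2=\EE(D_0F,Ta).
\]
On the other hand,
\begin{equation}\label{flat}
|h_t'|^2+\frac{d}{dt}\frac{|h_t|^2}{1-t}=|a_t|^2 .
\end{equation}
Hence $\|h'\|_{L^2}\le\|a\|_{L^2}$, and the Schwarz inequality gives
$\la\Var(F)\le\EE|D_0F|^2$.

\begin{rem}
On a manifold, $T$ involves the stochastic parallel translation, which is not
continuous in the uniform topology. We shall replace $|h_t|^2$ in (\ref{flat})
by the value of a tensor field $\Sigma(t,\gamma_t)$ on the vector $h_t$. The
analogue of (\ref{flat}) is then an inequality between tensors on $M$, so it
holds in every frame. The parallel translation produces only a martingale
term, which has mean zero because $h$ is adapted.
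\end{rem}

\section{Preliminaries and statement of results}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n$, and
let $p(t,x,y)$ be the kernel of $e^{t\Delta/2}$. Fix $x_0,y_0\in M$ and put
\[
r=d(\cdot,y_0),\qquad k=r^2/2,\qquad d_0=r(x_0).
\]
Let $P^\la$ be the law of the diffusion with generator $\Delta/(2\la)$
starting at $x_0$. The pinned measure $\nu^\la$ is the measure on continuous
paths $\gamma:[0,1]\to M$ from $x_0$ to $y_0$ which, up to each time $t<1$,
has the density $p((1-t)/\la,\gamma_t,y_0)/p(1/\la,x_0,y_0)$ with respect to
$P^\la$. Let $u_t:\RR^n\to T_{\gamma_t}M$ be the horizontal lift of $\gamma$
starting at a fixed orthonormal frame $u_0$. For a tensor field $S$, we write
$\overline S_t$ for $S(\gamma_t)$ read in the frame $u_t$.

We write $\|\cdot\|$ for the norm of $L^2=L^2([0,1],\RR^n)$. Let $\Ho$ be the
space of $H^1$ paths in $\RR^n$ vanishing at $0$ and $1$, with
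$|h|_{\Ho}=\|h'\|$. Let $\FC$ be the set of smooth cylindrical functions
$F=f(\gamma_{t_1},\dots,\gamma_{t_m})$, $0<t_1<\dots<t_m<1$, with $f$ and its
derivatives bounded. The derivative $D_0F\in\Ho$ and the Dirichlet form are
defined by
\begin{equation}\label{D0}
(D_0F,h)_{\Ho}=\sum_i(u_{t_i}^{-1}\nabla_if,h_{t_i}),\qquad
\E^\la(F)=\int|D_0F|_{\Ho}^2\,d\nu^\la .
\end{equation}
When the form is closable, $H^{1,2}$ denotes the domain of its closure. The
spectral gap $e_2^\la$ is the infimum of $\E^\la(F)/\Var(F)$ over non-constant
$F\in H^{1,2}$.

For $d_0<l<\infty$, let $\D_l$ be the set of paths staying in the open ball
$B_l(y_0)$. Let $H^{1,2}_0(\D_l)$ consist of the elements of $H^{1,2}$ which
vanish almost surely outside $\D_l$. The generalized second Dirichlet
eigenvalue is
\[
\edir=\sup_{G\in L^2(\nu^\la)}\inf\Big\{
\frac{\E^\la(F)}{\|F\|^2_{L^2(\nu^\la)}}\ \Big|\
0\ne F\in H^{1,2}_0(\D_l),\ F\perp G\Big\}.
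\]
Taking $G=1$, we see that
\begin{equation}\label{order}
e_2^\la\le\edir .
\end{equation}

In all cases below, $x_0$ lies within the injectivity radius of $y_0$. Let $c$
be the minimal geodesic from $x_0$ to $y_0$, and $u^c$ the parallel frame
along $c$ starting at $u_0$. Let $R(t)$ be the symmetric matrix of
$R(\cdot,c'(t))c'(t)$ in this frame. The Hessian of the energy
$E(\gamma)=\frac12\int_0^1|\gamma'|^2dt$ at $c$ and the bottom of its spectrum
are
\[
I(h)=\int_0^1\big(|h'|^2-(Rh,h)\big)dt,\qquad
\sigma_1=\inf_{0\ne h\in\Ho}\frac{I(h)}{|h|_{\Ho}^2}.
\]
We have $\sigma_1>0$ because $y_0$ has no conjugate point along $c$. Taking
$h$ tangent to $c$ (or arbitrary, if $x_0=y_0$) shows that $\sigma_1\le1$.

The following two statements are Theorems 3.2 and 3.6 of \cite{aida}. The
first assumption serves only to make $\nu^\la$ and $H^{1,2}$ well defined.

\begin{assumption}\label{basic}
The Ricci curvature is bounded. There are $C,C'>0$ such that
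$p(t,x,y)\le Ct^{-n/2}e^{-C'd(x,y)^2/t}$ for $0<t\le1$ and $x,y\in M$. The
form $(\E^\la,\FC)$ is closable.
\end{assumption}

\begin{thm}\label{thm1}
Suppose Assumption~{\rm\ref{basic}}. Let $l>d_0$ be smaller than the
injectivity radius at $y_0$, and suppose that
$\inf_{B_l(y_0)}\nabla^2k>1/2$. Then
$\lim_{\la\to\infty}\edir/\la=\sigma_1$.
\end{thm}

The point $y_0$ is a pole if $\exp_{y_0}$ is a diffeomorphism. We write $g_S$
for the standard metric of $S^{n-1}$.

\begin{assumption}\label{rot}
The point $y_0$ is a pole, and $g=dr^2+r^2e^{2\varphi(r)}g_S$ in polar
coordinates at $y_0$. Here $\varphi$ is a smooth function of $r^2$, the
derivatives $\varphi^{(j)}$, $1\le j\le4$, are bounded, and
$\inf_{r>0}r\varphi'(r)>-1/2$.
\end{assumption}

\begin{thm}\label{thm2}
Suppose Assumption~{\rm\ref{rot}}, and let $x_0\in M$ be arbitrary. Then
$e_2^\la>0$ for all $\la>0$, and $\lim_{\la\to\infty}e_2^\la/\la=\sigma_1$.
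\end{thm}

We deduce both from one theorem. When $y_0$ is a pole, let $e^{2\theta}$ be
the density of the Riemannian volume in normal coordinates at $y_0$. Then
$\theta(y_0)=0$ and
\begin{equation}\label{lapk}
|\nabla k|^2=2k,\qquad \Delta k=n+2(\nabla k,\nabla\theta).
\end{equation}

\begin{assumption}\label{pole}
The point $y_0$ is a pole, the tensors $\Ric$, $\nabla\theta$ and
$\nabla^2\theta$ are bounded, and $\nabla^2k\ge\alpha$ on $M$ for a constant
$\alpha>1/2$.
\end{assumption}

\begin{thm}\label{thm3}
Suppose Assumption~{\rm\ref{pole}}. Then for all $\la>0$ the measure $\nu^\la$
exists, the form is closable and $e_2^\la>0$. Moreover, for every $l>d_0$,
\[
\lim_{\la\to\infty}\frac{e_2^\la}{\la}
=\lim_{\la\to\infty}\frac{\edir}{\la}=\sigma_1 .
\]
\end{thm}

All our cut-off functions are functions of
\[
\rho=\max_td(\gamma_t,c(t))\qquad\text{or}\qquad\rho_0=\max_tr(\gamma_t).
\]
Note that $|\rho-\rho_0|\le d_0$. We need the following standard fact
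(cf.\ \cite{aida-coh}).

\begin{lem}\label{cutoff}
Suppose that the form is closable, and let $\chi\in C^1_b([0,\infty))$. Then
$\chi(\rho)\in H^{1,2}$ and $|D_0\chi(\rho)|_{\Ho}\le|\chi'(\rho)|$. The same
holds for $\rho_0$.
\end{lem}

\begin{proof}
Let $\rho^{(m)}$ be the maximum over the first $m$ terms of a dense sequence
of times in $(0,1)$. Then $\chi(\rho^{(m)})$ is a bounded Lipschitz function
of $m$ points whose joint law has a density. By truncation and mollification,
it lies in $H^{1,2}$ and (\ref{D0}) applies to it. Since
$\max|h|\le|h|_{\Ho}$, its derivative has norm at most $|\chi'(\rho^{(m)})|$.
As $\rho^{(m)}\to\rho$ pointwise, $\chi(\rho^{(m)})\to\chi(\rho)$ weakly in
$H^{1,2}$, and the bound passes to the limit.
\end{proof}

\section{The semi-classical bridge and the COH formula}

Assumption~\ref{pole} is in force from here to the end of Section~7. For
$0\le t<1$ put
\[
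Z_t=-\frac{\nabla k}{1-t}-\frac{\nabla\theta}{\la},\qquad
\LL_t=\frac1{2\la}\Delta+\nabla_{Z_t}.
\]
On tensors, $\Delta$ means ${\rm tr}\,\nabla^2$. Let $B$ be a standard
Brownian motion in $\RR^n$, with filtration $(\F_t)$ and expectation $\EE$.
The semi-classical bridge is the solution of
\begin{equation}\label{sde}
d\gamma_t=\la^{-1/2}u_t\circ dB_t+Z_t(\gamma_t)\,dt,\qquad\gamma_0=x_0,
\end{equation}
where $u$ is the horizontal lift of $\gamma$. We denote its law by $\mu^\la$.
For a smooth time dependent tensor field $S$, It\^o's formula (see \cite{hsu})
reads
\begin{equation}\label{ito}
d\overline S_t=\overline{(\partial_t+\LL_t)S}_t\,dt
+\la^{-1/2}\,\overline{\nabla S}_t\,dB_t .
\end{equation}

By (\ref{lapk}), $\LL_tk=n/(2\la)-2k/(1-t)$. Thus $r(\gamma_t)^2$ solves the
same one dimensional equation as in the flat case, and this equation has a
unique solution in law. Hence
\begin{equation}\label{bessel}
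\big(r(\gamma_t)\big)_{t}\ \text{ has the law of }\
\big(|(1-t)\xi+\la^{-1/2}\beta_t|\big)_{t},
\end{equation}
where $\beta$ is a standard Brownian bridge in $\RR^n$ and $|\xi|=d_0$. In
particular there is no explosion, from any starting point, and
$\gamma_t\to y_0$ as $t\to1$.

\begin{lem}\label{conc}
$(1)$ For each $\la$ there is $N>0$ with $\EE e^{N\rho^2}<\infty$.

\noindent
$(2)$ As $\la\to\infty$, $u_t\to u^c_t$ in probability, uniformly on compact
subsets of $[0,1)$. Moreover $\EE e^{N\rho^2}\to1$ for every $N>0$, and
$\mu^\la(\rho_0>l)$ decays exponentially in $\la$ for every $l>d_0$.
\end{lem}

\begin{proof}
By (\ref{bessel}), $\rho_0$ is stochastically dominated by
$d_0+\la^{-1/2}\max|\beta|$, and $\max|\beta|$ has a Gaussian tail. This gives
(1), the decay of $\mu^\la(\rho_0>l)$, and the uniform integrability of
$e^{N\rho^2}$ for large $\la$.

On $[0,t_*]$ with $t_*<1$, equation (\ref{sde}) is a small perturbation of the
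equation $c'=-\nabla k(c)/(1-t)$ of the geodesic. Its lift to the frame bundle
has smooth coefficients. So $u\to u^c$ by Gronwall's inequality, after
stopping in a compact neighborhood of $u^c$. For $t\ge t_*$ we have
$d(\gamma_t,c(t))\le r(\gamma_t)+(1-t_*)d_0$. Using (\ref{bessel}) and taking
$t_*$ close to $1$, we get $\rho\to0$ in probability. Hence
$\EE e^{N\rho^2}\to1$.
\end{proof}

The next lemma is a consequence of the Elworthy--Truman formula \cite{et}. We
include a direct proof. Put $\Phi=\frac12(|\nabla\theta|^2-\Delta\theta)$ and
$C_0=\sup|\Phi|<\infty$.

\begin{lem}\label{density}
The measure $\nu^\la$ exists, and
$e^{-2C_0/\la}\le d\nu^\la/d\mu^\la\le e^{2C_0/\la}$.
\end{lem}

\begin{proof}
Let $q_s=(2\pi s)^{-n/2}\exp(-k/s-\theta)$. By (\ref{lapk}),
$(\frac12\Delta-\partial_s)q_s=\Phi q_s$. Since $|\theta|\le Cr$, the function
$q_s$ is bounded when $s$ ranges over a compact subset of $(0,\infty)$. Let
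$X$ be the Brownian motion on $M$ starting at $z$. It does not explode, as
$\Ric$ is bounded. For $\ep>0$, the process
$q_{s+\ep-t}(X_t)\exp(-\int_0^t\Phi(X_v)dv)$, $0\le t\le s$, is a bounded
martingale. Therefore
\[
e^{-C_0s}q_{s+\ep}(z)\le\int_Mp(s,z,w)q_\ep(w)\,dw\le e^{C_0s}q_{s+\ep}(z).
\]
As $\ep\to0$, $q_\ep$ is an approximate delta function at $y_0$ on
$\{r\le1\}$ and tends to $0$ uniformly on $\{r>1\}$. Hence
\begin{equation}\label{pq}
e^{-C_0s}\le p(s,z,y_0)/q_s(z)\le e^{C_0s}.
\end{equation}
In the same way,
\[
\frac{q_{(1-t)/\la}(\gamma_t)}{q_{1/\la}(x_0)}
\exp\Big(-\frac1\la\int_0^t\Phi(\gamma_s)ds\Big),\qquad t<1,
\]
is a $P^\la$-martingale. Since $Z_t=\la^{-1}\nabla\log q_{(1-t)/\la}$,
Girsanov's theorem shows that it is the density of $\mu^\la$ up to time $t$.
By (\ref{pq}), the density of $\nu^\la$ with respect to $\mu^\la$ up to time
$t$ lies between $e^{-2C_0/\la}$ and $e^{2C_0/\la}$. These densities form a
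bounded martingale, and we let $t\to1$.
\end{proof}

Thus replacing $\nu^\la$ by $\mu^\la$ affects neither closability nor the
spaces $H^{1,2}$ and $H^{1,2}_0(\D_l)$. It changes $e_2^\la$ and $\edir$ by
factors between $e^{-4C_0/\la}$ and $e^{4C_0/\la}$. For $e_2^\la$, use
$\Var(F)=\min_{s\in\RR}\int(F-s)^2$. For $\edir$, absorb the density into $G$.
So it suffices to prove Theorem~\ref{thm3} for $\mu^\la$. \emph{Until the end
of Section~$7$, $\E^\la$, $\Var$, $e_2^\la$, $\edir$ and the $L^2$ norm
$\|\cdot\|_2$ refer to $\mu^\la$.}

Consider the symmetric tensor
\[
K_t=\nabla Z_t-\frac{\Ric}{2\la}=-\frac{\nabla^2k}{1-t}+\frac\Gamma\la,
\qquad\Gamma=-\nabla^2\theta-\tfrac12\Ric,
\]
and put $b=\sup|\Gamma|$. For $s\le t<1$, let $W_{s,t}$ solve
$\partial_tW_{s,t}=\overline K_tW_{s,t}$ with $W_{s,s}={\rm Id}$. For
$a\in L^2$ define $h=Ta$ by
\begin{equation}\label{T}
h'=\overline Kh+a,\quad h_0=0,\qquad\text{that is,}\qquad
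h_t=\int_0^tW_{s,t}a_s\,ds .
\end{equation}

\begin{lem}\label{hardy}
There is a constant $C_\la$, bounded for $\la\ge1$, such that almost surely,
for all $a\in L^2$, the path $h=Ta$ belongs to $\Ho$ and
\[
\Big\|\frac h{1-t}\Big\|\le C_\la\|a\|,\qquad
|h|_{\Ho}\le C_\la(1+\rho)\|a\| .
\]
\end{lem}

\begin{proof}
Since $K_t\le-\alpha/(1-t)+b/\la$, we have
$|W_{s,t}|\le e^{b/\la}\big(\frac{1-t}{1-s}\big)^\alpha$. Hence
$|h_t|/(1-t)\le e^{b/\la}y_t$, where
$y_t=(1-t)^{\alpha-1}\int_0^t(1-s)^{-\alpha}|a_s|ds$. Now
\[
\frac d{dt}\big((1-t)y_t^2\big)=-(2\alpha-1)y_t^2+2y_t|a_t| .
\]
Integration and the Schwarz inequality give Hardy's inequality
$\|y\|\le2\|a\|/(2\alpha-1)$, and so the first bound. The second follows from
(\ref{T}), because $0\le\nabla^2k\le\Delta k\le C(1+r)$ by (\ref{lapk}).
Finally $h_1=0$, since $h/(1-t)\in L^2$.
\end{proof}

Let $T^*:\Ho\to L^2$ be the adjoint of $T$. For cylindrical $F$,
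\begin{equation}\label{Tstar}
(T^*D_0F)_s=\sum_{i:\,t_i>s}W_{s,t_i}^*u_{t_i}^{-1}\nabla_if ,
\end{equation}
which is bounded. Cylindrical functions do not see the singularity of the
drift at $t=1$. So the COH formula can be proved by the usual induction for
unpinned paths (cf.\ \cite{hsu}).

\begin{lem}\label{coh}
The form is closable. For $F\in H^{1,2}$,
\begin{equation}\label{COH}
F=\EE F+\la^{-1/2}\int_0^1(a^F_s,dB_s),\qquad
a^F_s=\EE\big[(T^*D_0F)_s\,\big|\,\F_s\big].
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: one time.} Let $\mathcal A$ be the algebra of smooth functions
on $M$ which are bounded and have bounded gradient. Let $f\in\mathcal A$,
$t<1$, and $v(s,z)=\EE[f(\gamma_t)\,|\,\gamma_s=z]$. By interior parabolic
regularity, $v$ is smooth on $[0,t]\times M$ and $(\partial_s+\LL_s)v=0$. The
Weitzenb\"ock formula gives
\begin{equation}\label{weitz}
(\partial_s+\LL_s)\nabla v=-K_s\nabla v .
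\end{equation}
We check by Bernstein's method that $\nabla v$ is bounded. Let
$\psi_j=\psi(k/j)$, $j\ge1$, where $\psi\in C_c^\infty(\RR,[0,1])$ equals $1$
near $0$. By the formula for $\LL_sk$, the functions $|\nabla\psi_j|$ and
$\LL_s(\psi_j^2)$ are bounded uniformly in $j$ and $s\le t$. From
(\ref{weitz}) and $K_s\le b/\la$ we get, with $C$ independent of $j$,
\begin{align*}
(\partial_s+\LL_s)(\psi_j^2|\nabla v|^2)
&\ge\frac1\la\Big(\psi_j^2|\nabla^2v|^2
-4\psi_j|\nabla\psi_j||\nabla v||\nabla^2v|\Big)
+\Big(\LL_s(\psi_j^2)-\frac{2b}\la\Big)|\nabla v|^2\\
&\ge-C|\nabla v|^2 .
\end{align*}
Also $(\partial_s+\LL_s)v^2=|\nabla v|^2/\la$. Thus
$\psi_j^2|\nabla v|^2+C\la v^2$ is a bounded submartingale along the diffusion
started at any $(s,z)$. It is therefore at most
$\sup|\nabla f|^2+C\la\sup f^2$. Letting $j\to\infty$, we see that $\nabla v$
is bounded, and in particular $v(s,\cdot)\in\mathcal A$.

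By (\ref{ito}) and (\ref{weitz}), the bounded process
$W_{s,\cdot}^*\overline{\nabla v}$ is a martingale on $[s,t]$. So
\begin{equation}\label{onestep}
dv(s,\gamma_s)=\la^{-1/2}(\overline{\nabla v}_s,dB_s),\qquad
\overline{\nabla v}_s=\EE\big[W_{s,t}^*\overline{\nabla f}_t\,\big|\,\F_s\big].
\end{equation}

\emph{Step 2: several times.} Let $F=f_1(\gamma_{t_1})\cdots f_m(\gamma_{t_m})$
with $f_i\in\mathcal A$, and put $t_0=0$. By Step~1,
$F^-=\EE[F\,|\,\F_{t_{m-1}}]$ is a product of the same kind with $m-1$ times.
By (\ref{Tstar}) and (\ref{onestep}),
$F-F^-=\la^{-1/2}\int_{t_{m-1}}^1(a^F,dB)$. For $s<t_{m-1}$, the same two
formulas and $W_{s,t_m}=W_{t_{m-1},t_m}W_{s,t_{m-1}}$ give
\[
\EE\big[(T^*D_0F)_s\,\big|\,\F_{t_{m-1}}\big]=(T^*D_0F^-)_s .
\]
Hence (\ref{COH}) holds for $F$ by induction on $m$. Linear combinations of
such products approximate any $F\in\FC$, together with $D_0F$, in mean square.
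Both sides of (\ref{COH}) pass to the limit in the following sense: the
integrands in It\^o's representation converge in $L^2(d\mu^\la dt)$, and
$T^*D_0F$ converges in $L^1(d\mu^\la dt)$ by Lemma~\ref{hardy} and
$\EE\rho^2<\infty$. So (\ref{COH}) holds on $\FC$.

\emph{Step 3: closure.} Let $h\in\Ho$ be non-random with bounded derivative.
Then $a=h'-\overline Kh$ is adapted, $|a|\le C(1+\rho)$ and $Ta=h$. So
(\ref{COH}) gives $\EE(D_0F,h)_{\Ho}=\sqrt\la\,\EE[F\int_0^1(a,dB)]$ on $\FC$.
Suppose that $F_j\to0$ and $D_0F_j\to\Xi$ in mean square. Applying this
identity to $F_jG$ with $G\in\FC$, we get $\EE[G(\Xi,h)_{\Ho}]=0$. Hence
$\Xi=0$, and the form is closable. The limiting argument of Step~2 now extends
(\ref{COH}) to $H^{1,2}$.
\end{proof}

In particular, if $\EE\|T^*D_0F\|^2<\infty$ and $a$ is adapted with
$\EE\|a\|^2<\infty$, then
\begin{equation}\label{dual}
\la\Var(F)=\EE\|a^F\|^2,\qquad\EE(D_0F,Ta)_{\Ho}=\EE(a^F,a)_{L^2}.
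\end{equation}
The argument of \cite{chl} yields a weighted log-Sobolev inequality like the
one in \cite{aida-coh}. Put $\Ent(G^2)=\EE[G^2\log(G^2/\EE G^2)]$.

\begin{lem}\label{lsi}
For bounded $G\in H^{1,2}$,
\[
\Ent(G^2)\le\frac{2C_\la^2}{\la}\,\EE\big[(1+\rho)^2|D_0G|_{\Ho}^2\big].
\]
\end{lem}

\begin{proof}
Let $Y_t=\EE[G^2+\ep\,|\,\F_t]$. By (\ref{COH}), $dY=\la^{-1/2}(a,dB)$ with
$a_t=2\EE[G\,(T^*D_0G)_t\,|\,\F_t]$. Thus
$|a_t|^2\le4Y_t\,\EE[|(T^*D_0G)_t|^2\,|\,\F_t]$. By It\^o's formula for
$Y\log Y$,
\[
\Ent(G^2+\ep)=\frac1{2\la}\EE\int_0^1\frac{|a_t|^2}{Y_t}dt
\le\frac2\la\EE\|T^*D_0G\|^2 .
\]
Apply Lemma~\ref{hardy} and let $\ep\to0$.
\end{proof}

\section{Hessian of the energy function and Jacobi fields}

For $\delta>0$, let $\kappa(\la,\delta)$ be the least constant such that
\[
\EE\big[|Ta|_{\Ho}^2\,1_{\{\rho\le2\delta\}}\big]
\le\kappa(\la,\delta)\,\EE\|a\|^2
\qquad\text{for all adapted square integrable }a .
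\]
Lemma~\ref{hardy} gives $\kappa(\la,\delta)\le C_\la^2(1+2\delta)^2$. The aim
of this section is the following sharp bound.

\begin{pro}\label{key}
$\displaystyle\lim_{\delta\to0}\limsup_{\la\to\infty}\kappa(\la,\delta)
\le1/\sigma_1$.
\end{pro}

We first work along $c$, in the frame $u^c$. For $0\le\sigma<\sigma_1$, let
$J_\sigma$ be the matrix solution of
\[
(1-\sigma)J''+RJ=0,\qquad J(1)=0,\quad J'(1)=-{\rm Id}.
\]
It is invertible on $[0,1)$. Indeed, if $J_\sigma(t_0)v=0$ with $t_0<1$ and
$v\ne0$, then $h=1_{[t_0,1]}J_\sigma v$ is a non-zero element of $\Ho$ with
$I(h)=\sigma|h|_{\Ho}^2$, which is impossible.

Put $P_\sigma=J_\sigma'J_\sigma^{-1}$. This matrix is symmetric, because the
Wronskian $J_\sigma^*J_\sigma'-(J_\sigma')^*J_\sigma$ is constant and vanishes
at $1$. Also $(1-t)P_\sigma$ is smooth on $[0,1]$, and
$(1-\sigma)(P_\sigma'+P_\sigma^2)+R=0$. Hence, for any absolutely continuous
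$h$,
\begin{equation}\label{square}
(1-\sigma)|h'-P_\sigma h|^2
=(1-\sigma)|h'|^2-(Rh,h)-(1-\sigma)\frac d{dt}(P_\sigma h,h).
\end{equation}
All geodesics reaching $y_0$ at time $1$ solve $z'=-\nabla k(z)/(1-t)$.
Differentiating along a family of them gives
\begin{equation}\label{P0}
P_0(t)=-\frac{\nabla^2k(c(t))}{1-t}.
\end{equation}
Integrating (\ref{square}) with $\sigma=0$, we recover the identity of
\cite[Section~4]{aida}:
\begin{equation}\label{index}
I(h)=\|h'-P_0h\|^2\qquad\text{for $h\in\Ho$ vanishing near }1 .
\end{equation}
The next lemma is the curved version of (\ref{flat}).

\begin{lem}\label{storage}
Let $0<\sigma<\sigma_1$. There is a smooth family of symmetric matrices
$\Sigma(t)\ge\sigma$, $0\le t\le1$, such that for all absolutely continuous
$h$,
\begin{equation}\label{diss}
\sigma|h'|^2+\frac d{dt}\frac{\Sigma(h,h)}{1-t}\le|h'-P_0h|^2 .
\end{equation}
\end{lem}

\begin{proof}
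Put $\Sigma=(1-t)\big((1-\sigma)P_\sigma-P_0\big)$. Subtracting (\ref{square})
from the same identity with $\sigma=0$, we see that the right side of
(\ref{diss}) exceeds the left side by $(1-\sigma)|h'-P_\sigma h|^2\ge0$.

Now take $h=J_0v$. Then the right side vanishes, and
$\Sigma(h,h)/(1-t)\to0$ as $t\to1$. Integration over $[t,1]$ gives
\[
\frac{\Sigma(h_t,h_t)}{1-t}\ge\sigma\int_t^1|h'|^2ds
\ge\sigma\frac{|h_t|^2}{1-t}.
\]
Since $J_0(t)$ is invertible, $\Sigma(t)\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition~{\rm\ref{key}}]
Fix $0<\sigma<\sigma_1$. Regard $\Sigma(t)$ as a bilinear form on $T_{c(t)}M$.
Extend it to a smooth field $\Sigma(t,z)$ of symmetric forms on $[0,1]\times M$,
for instance with coefficients independent of $z$ in normal coordinates. For
$y,w\in T_zM$ put
\[
Q_{t,z}(y,w)=\sigma|w|^2
+\big(\Sigma+(1-t)\partial_t\Sigma-\nabla_{\nabla k}\Sigma\big)(y,y)
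+2\Sigma(y,w)-|w+(\nabla^2k)y|^2 .
\]
This quadratic form is continuous in $(t,z)\in[0,1]\times M$. Recall that
$(1-t)c'=-\nabla k(c)$. By (\ref{P0}), inequality (\ref{diss}) with
$y=h/(1-t)$ and $w=h'$ says exactly that $Q_{t,c(t)}\le0$ for $t<1$. By
continuity this holds for $t=1$ too. Let $0<\ep<\sigma$. By compactness, there
is $\delta\in(0,1)$ such that
\begin{equation}\label{tube}
\Sigma(t,z)\ge0,\qquad Q_{t,z}(y,w)\le\ep(|y|^2+|w|^2)
\qquad\text{if }d(z,c(t))\le3\delta .
\end{equation}

Let $\la\ge1$, let $a$ be adapted and square integrable, and put $h=Ta$ and
$y=h/(1-t)$. Let $\tau$ be the first time at which $d(\gamma_t,c(t))=3\delta$,
with $\tau=1$ if there is none. Below, $C$ is independent of $\ep$, $\delta$,
$\la$ and $a$. Consider
\[
Y_t=\frac{\overline\Sigma_t(h_t,h_t)}{1-t}.
\]
The process $h$ is adapted and absolutely continuous. So by (\ref{ito}), $Y$
is the sum of a local martingale and the time integral of
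\[
\overline\Sigma(y,y)+(1-t)\overline{(\partial_t+\LL_t)\Sigma}(y,y)
+2\overline\Sigma(y,h').
\]
Before $\tau$ we have
$|(1-t)\LL_t\Sigma+\nabla_{\nabla k}\Sigma|\le C/\la$. Moreover
$h'+\overline{\nabla^2k}\,y=a+\overline\Gamma h/\la$ by (\ref{T}). Hence, by
(\ref{tube}), the integrand is at most
\[
|a+\overline\Gamma h/\la|^2-(\sigma-\ep)|h'|^2+(\ep+C/\la)|y|^2 .
\]
Now $Y_0=0$, $Y\ge0$ up to $\tau$, and $\|h\|\le\|y\|\le C\|a\|$ by
Lemma~\ref{hardy}. Take expectations at stopping times $\tau_j<1$ which
increase to $\tau$ and reduce the local martingale. By monotone convergence,
\[
(\sigma-\ep)\,\EE\int_0^\tau|h'|^2dt\le(1+C\ep+C/\la)\,\EE\|a\|^2 .
\]
Since $\tau=1$ on $\{\rho\le2\delta\}$, we obtain
$\limsup_{\la\to\infty}\kappa(\la,\delta)\le(1+C\ep)/(\sigma-\ep)$. As $\kappa$
is non-decreasing in $\delta$, it remains to let $\ep\to0$ and then
$\sigma\to\sigma_1$.
\end{proof}

\section{A proof of the existence of the spectral gap}

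The following two inequalities give all the lower bounds in
Theorem~\ref{thm3}.

\begin{lem}\label{two}
Let $F\in\FC$ with $\EE F=0$ and $\|F\|_2=1$. Let $\delta,N>0$, and put
$\omega=\|F1_{\{\rho\ge\delta\}}\|_2$. Then
\begin{align}
1&\le\Big(\frac{\kappa(\la,\delta)}\la\Big)^{1/2}
\Big(\E^\la(F)^{1/2}+\frac{2\omega}\delta\Big)+\omega,\label{inside}\\
\frac N4\,\omega^2&\le\frac{4C_\la^2(1+\delta^{-1})^2}\la
\big(\E^\la(F)+\delta^{-2}\big)+\delta^{-2}\log\EE e^{N\rho^2}.
\label{outside}
\end{align}
\end{lem}

\begin{proof}
Let $\chi$ be a $C^1$ function with values in $[0,1]$, equal to $1$ on
$[0,\delta]$ and to $0$ on $[2\delta,\infty)$, with $|\chi'|\le2/\delta$. Put
$G=\chi(\rho)F$. By Lemma~\ref{cutoff}, $D_0G$ vanishes on $\{\rho>2\delta\}$,
and $\E^\la(G)^{1/2}\le\E^\la(F)^{1/2}+2\omega/\delta$. By (\ref{dual}) and
the Schwarz inequality,
\[
\EE\|a^G\|^2=\EE(D_0G,Ta^G)_{\Ho}
\le\E^\la(G)^{1/2}\big(\kappa(\la,\delta)\,\EE\|a^G\|^2\big)^{1/2}.
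\]
Thus $\la\Var(G)\le\kappa(\la,\delta)\E^\la(G)$. Since
$1=\Var(F)^{1/2}\le\Var(G)^{1/2}+\omega$, this proves (\ref{inside}).

Next put $G=F/(\delta+\rho)$. Then $\EE G^2\le\delta^{-2}$ and
\[
(1+\rho)|D_0G|_{\Ho}\le(1+\delta^{-1})\big(|D_0F|_{\Ho}+|F|/\delta\big).
\]
By Lemma~\ref{lsi}, $\Ent(G^2)$ is at most the first term on the right of
(\ref{outside}). Jensen's inequality gives the entropy inequality
\[
\EE[VG^2]\le\Ent(G^2)+\EE G^2\,\log\EE e^V .
\]
Take $V=N\rho^2$, and note that $VG^2\ge NF^2/4$ on $\{\rho\ge\delta\}$. This
proves (\ref{outside}).
\end{proof}

\begin{pro}\label{gap}
$e_2^\la>0$ for every $\la>0$.
\end{pro}

\begin{proof}
Fix $\la$, and choose $N$ as in Lemma~\ref{conc}~(1). Let $F$ be as in
Lemma~\ref{two} and let $\delta\ge1$. With constants independent of $F$ and
$\delta$, (\ref{outside}) gives $\omega\le C(\E^\la(F)^{1/2}+\delta^{-1})$.
Since $\kappa(\la,\delta)\le9C_\la^2\delta^2$, (\ref{inside}) then gives
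\[
1\le C'\big(\delta\,\E^\la(F)^{1/2}+\delta^{-1}\big).
\]
Taking $\delta=\max(1,2C')$, we obtain $\E^\la(F)\ge(2C'\delta)^{-2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm3}}

By Lemmas~\ref{density} and~\ref{coh} and Proposition~\ref{gap}, only the two
limits remain. In view of (\ref{order}), it suffices to bound $\edir$ from
above and $e_2^\la$ from below.

\medskip\noindent
\emph{Upper bound.} Let $0\ne h\in\Ho$ be piecewise linear and vanish near
$1$. Such paths are dense in $\Ho$. Write
$h_t=\sum_i(t\wedge t_i-tt_i)v_i$, where the $t_i\in(0,1)$ are its corners.
Choose $f\in C_c^\infty(M^m)$ with
$\nabla_if(c(t_1),\dots,c(t_m))=u^c_{t_i}v_i$, and put
$F=f(\gamma_{t_1},\dots,\gamma_{t_m})$. This function does not depend on
$\la$. By (\ref{D0}) and Lemma~\ref{conc}, $D_0F\to h$ boundedly in
probability as $\la\to\infty$.

The adapted process $a=h'-\overline Kh$ satisfies $Ta=h$ and
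$|a|\le C(1+\rho)$ for $\la\ge1$. So Lemma~\ref{conc}, (\ref{P0}) and
(\ref{index}) give $\EE\|a\|^2\to I(h)$. By (\ref{dual}),
\[
\big(\EE(D_0F,h)_{\Ho}\big)^2\le\la\Var(F)\,\EE\|a\|^2 .
\]
Therefore
\begin{equation}\label{trial}
\lim_{\la\to\infty}\E^\la(F)=|h|_{\Ho}^2,\qquad
\liminf_{\la\to\infty}\la\Var(F)\ge\frac{|h|_{\Ho}^4}{I(h)} .
\end{equation}
For $s_1^2+s_2^2=1$ put $\Psi=s_1+s_2\sqrt\la\,(F-\EE F)$. Then
\[
\|\Psi\|_2^2=s_1^2+s_2^2\la\Var(F),\qquad\E^\la(\Psi)=s_2^2\la\E^\la(F),
\]
and $\|\Psi\|_2$ stays away from $0$ by (\ref{trial}).

Take $d_0<l'<l$ and a $C^1$ function $\chi$ equal to $1$ on $[0,l']$ and to
$0$ on $[l,\infty)$. Then $\chi(\rho_0)\Psi\in H^{1,2}_0(\D_l)$. The squared
$H^{1,2}$ norm of $\Psi-\chi(\rho_0)\Psi$ is at most
$C\la\,\mu^\la(\rho_0>l')$. By Lemma~\ref{conc} this tends to $0$, uniformly
in $(s_1,s_2)$. For any given $G$, we can choose $(s_1,s_2)$ so that
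$\chi(\rho_0)\Psi\perp G$. Hence
\[
\limsup_{\la\to\infty}\frac{\edir}\la
\le\limsup_{\la\to\infty}\frac{\E^\la(F)}{\la\Var(F)}
\le\frac{I(h)}{|h|_{\Ho}^2}.
\]
The infimum of the right side over $h$ is $\sigma_1$.

\medskip\noindent
\emph{Lower bound.} Choose $F_\la$ as in Lemma~\ref{two} with
$\E^\la(F_\la)\le e_2^\la+1$. By the upper bound and (\ref{order}),
$\E^\la(F_\la)=O(\la)$. Fix $\delta>0$ and put
$\omega_\la=\|F_\la1_{\{\rho\ge\delta\}}\|_2$. By (\ref{outside}) and
Lemma~\ref{conc}~(2), $\limsup_{\la\to\infty}\omega_\la^2\le C/N$ for every
$N$, with $C$ independent of $N$. Thus $\omega_\la\to0$. Now (\ref{inside})
gives
\[
\liminf_{\la\to\infty}\frac{e_2^\la}\la
\ge\frac1{\limsup_{\la\to\infty}\kappa(\la,\delta)} .
\]
Let $\delta\to0$ and apply Proposition~\ref{key}. \qed

\section{Proofs of Theorems~\ref{thm1} and~\ref{thm2}}

\begin{proof}[Proof of Theorem~{\rm\ref{thm2}}]
We check Assumption~\ref{pole}. Put $j(r)=re^{\varphi(r)}$, so that
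$j'/j=r^{-1}+\varphi'$. The eigenvalues of $\nabla^2k$ are $1$ and
$1+r\varphi'$, so $\inf\nabla^2k>1/2$. Boundedness of the other tensors needs
to be checked only on $\{r\ge1\}$. We have $\theta=\frac{n-1}2\varphi(r)$, and
the Hessian of $\varphi(r)$ has the eigenvalues $\varphi''$ and
$\varphi'j'/j$. The radial and tangential sectional curvatures are
\[
-j''/j=-(\varphi''+\varphi'^2+2\varphi'/r)\qquad\text{and}\qquad
j^{-2}-(j'/j)^2 .
\]
All these are bounded on $\{r\ge1\}$, because $\varphi'$ and $\varphi''$ are
bounded and $j$ is increasing. So Theorem~\ref{thm3} applies.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm1}}]
As in \cite{aida}, we change the metric outside the ball. Here we replace the
exterior by a cone. By continuity, there are $l<l_1<l_2$ below the injectivity
radius, and $\alpha\in(1/2,1]$, such that $\nabla^2k\ge\alpha$ on
$\{r\le l_2\}$. In polar coordinates, $g=dr^2+g_r$ and
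$\nabla^2k=dr^2+\frac r2\partial_rg_r$. So this condition means
$r\partial_rg_r\ge2\alpha g_r$.

Choose $\Lambda$ with $\Lambda r^2g_S\ge g_r$ for $l_1\le r\le l_2$. Choose a
smooth non-increasing function $\psi$ equal to $1$ on $[0,l_1]$ and to $0$ on
$[l_2,\infty)$. Let $\tilde M$ be $\RR^n$ with the metric $dr^2+\tilde g_r$,
where
\[
\tilde g_r=\psi(r)g_r+(1-\psi(r))\Lambda r^2g_S .
\]
Then $\tilde M$ is complete, the origin is a pole, and
\[
r\partial_r\tilde g_r=\psi\,r\partial_rg_r+2(1-\psi)\Lambda r^2g_S
-r\psi'\,(\Lambda r^2g_S-g_r)\ge2\alpha\tilde g_r .
\]
For $r\ge l_2$ the metric is a cone, so $\theta$ is constant and the curvature
is bounded there. Thus $\tilde M$ satisfies Assumption~\ref{pole}. The ball
$B_{l_1}(y_0)$, and hence $\sigma_1$, is common to $M$ and $\tilde M$.

It remains to see that $\edir$ is the same for both manifolds. On $\D_{l_1}$
the two pinned measures are proportional. Indeed, up to a constant factor, the
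finite dimensional distributions of each restriction are products of the
Dirichlet heat kernel of $B_{l_1}(y_0)$. The horizontal lifts also agree on
$\D_{l_1}$.

Take a $C^1$ function $\chi$ equal to $1$ on $[0,l]$ and supported in
$[0,l_1)$. Let $F\in H^{1,2}_0(\D_l)$ on one of the two manifolds, and let
$F_j\in\FC$ tend to $F$ in $H^{1,2}$. Then $\chi(\rho_0)F_j\to F$ in
$H^{1,2}$. The functions $\chi(\rho_0)F_j$ and their derivatives vanish
outside $\D_{l_1}$. By the approximation in the proof of Lemma~\ref{cutoff},
they also belong to $H^{1,2}$ on the other manifold, with the same
derivatives. Hence the two spaces $H^{1,2}_0(\D_l)$ coincide, and so do the
Rayleigh quotients. Theorem~\ref{thm3} for $\tilde M$ completes the proof.
\end{proof}

\begin{rem}
(1) The proof of Theorem~\ref{thm2} did not use the bounds on $\varphi^{(3)}$
and $\varphi^{(4)}$.

\noindent
(2) The paper \cite{aida} also contains an abstract criterion for a spectral
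gap, with an explicit constant (Theorem 6.2 there). Its role is played here by
Lemma~\ref{two}. We have not tracked the constants.
\end{rem}

\begin{thebibliography}{99}

\bibitem{aida-coh}
S.~Aida, Logarithmic derivatives of heat kernels and logarithmic Sobolev
inequalities with unbounded diffusion coefficients on loop spaces,
J. Funct. Anal. 174 (2000), 430--477.

\bibitem{aida-precise}
S.~Aida, Precise Gaussian estimates of heat kernels on asymptotically flat
Riemannian manifolds with poles, in: Recent developments in stochastic
analysis and related topics, World Scientific, 2004, 1--19.

\bibitem{aida}
S.~Aida, Asymptotics of spectral gaps on loop spaces over a class of
Riemannian manifolds, J. Funct. Anal. 269 (2015); arXiv:1401.6739.

\bibitem{aida-group}
S.~Aida, Asymptotics of lowlying Dirichlet eigenvalues of Witten Laplacians on
domains in pinned path groups, arXiv:2512.09419.

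\bibitem{chl}
M.~Capitaine, E.~P.~Hsu and M.~Ledoux, Martingale representation and a simple
proof of logarithmic Sobolev inequalities on path spaces,
Electron. Comm. Probab. 2 (1997), 71--81.

\bibitem{clw}
X.~Chen, X.-M.~Li and B.~Wu, A Poincar\'e inequality on loop spaces,
J. Funct. Anal. 259 (2010), 1421--1442.

\bibitem{eberle}
A.~Eberle, Absence of spectral gaps on a class of loop spaces,
J. Math. Pures Appl. 81 (2002), 915--955.

\bibitem{et}
K.~D.~Elworthy and A.~Truman, Classical mechanics, the diffusion (heat)
equation and the Schr\"odinger equation on a Riemannian manifold,
J. Math. Phys. 22 (1981), 2144--2166.

\bibitem{fang}
S.~Fang, In\'egalit\'e du type de Poincar\'e sur l'espace des chemins
riemanniens, C. R. Acad. Sci. Paris S\'er. I Math. 318 (1994), 257--260.

\bibitem{gong-ma}
F.~Gong and Z.~Ma, The log-Sobolev inequality on loop space over a compact
Riemannian manifold, J. Funct. Anal. 157 (1998), 599--623.

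\bibitem{hp}
D.~Hinrichsen and A.~J.~Pritchard, Stochastic $H^\infty$,
SIAM J. Control Optim. 36 (1998), 1504--1538.

\bibitem{hs}
R.~Holley and D.~W.~Stroock, Logarithmic Sobolev inequalities and stochastic
Ising models, J. Statist. Phys. 46 (1987), 1159--1194.

\bibitem{hsu}
E.~P.~Hsu, Stochastic analysis on manifolds, Graduate Studies in
Mathematics 38, American Mathematical Society, 2002.

\bibitem{li}
X.-M.~Li, On the semi-classical Brownian bridge measure, arXiv:1607.06498.

\bibitem{ms}
P.~Malliavin and D.~W.~Stroock, Short time behavior of the heat kernel and its
logarithmic derivatives, J. Differential Geom. 44 (1996), 550--570.

\bibitem{willems}
J.~C.~Willems, Dissipative dynamical systems, I and II,
Arch. Rational Mech. Anal. 45 (1972), 321--393.

\end{thebibliography}
\end{document}
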